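\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ho}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Np}{\mathcal N_p}
\newcommand{\bG}{\mathbf G}

\begin{document}

\title{Hochschild Varieties and Principal Blocks of Finite Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
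We describe the Hochschild cohomology variety of every block of a finite group scheme $G$ in characteristic $p$. In contrast with finite groups, the variety of the principal block can differ from the cohomology variety $V_G$. If the identity component of $G$ is solvable, the two agree whenever $\dim V_G<p$, and this bound is sharp for every $p$. They also agree if the identity component is nilpotent, and for all Frobenius kernels of a reductive group whose Coxeter number is less than $p$.
\end{abstract}

\maketitle

Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite group scheme $G$ over $k$. A block $B$ of the group algebra $kG$ gives rise to two varieties. One is the union $V_G(\mathcal B)$ of the supports of its modules, which lies in the cohomology variety $V_G$. The other is the maximal ideal spectrum $X_B$ of the Hochschild cohomology ring $\HH^\bullet(B)$. P.~Sobaje showed in \cite[2.5, 3.1]{So} that there is a finite surjection $X_B\to V_G(\mathcal B)$. For the principal block $B_0$ the target is all of $V_G$, and one would like to know whether $G$ has the following property.

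\medskip
\noindent (P)\quad \emph{The rings $\HH^\bullet(B_0)$ and $\Ho^\bullet(G,k)$ are isomorphic modulo nilpotents.}
\medskip

Every finite group has (P). This is due to S.~Siegel and S.~Witherspoon \cite{SW} for $p$-groups, and to M.~Linckelmann \cite{L1} in general. For group schemes, Sobaje \cite[3.2]{So} proved (P) when $B_0$ is local and when $\dim V_G\le1$. The Hochschild cohomology of the first Frobenius kernel of $SL_2$ has since been computed by T.~Karada\u{g} and D.~Nakano \cite{KN}; for small quantum groups see \cite{BL}. We know of no other general result on (P), and of no earlier example in which it fails.

In Section 2 we give a description of $X_B$ which needs no hypothesis on $G$ or $B$. By Theorem \ref{center}, it is homeomorphic to the spectrum of the center of the Ext algebra of the simple $B$-modules. In Section 3 we use this to show that Linckelmann's theorem does not extend to finite group schemes. For every $p$, Theorem \ref{counter} gives a solvable infinitesimal $G$ with $\dim V_G=p$ for which $V_G$ has two irreducible components and $X_{B_0}$ has $p+1$.

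Section 4 contains our main positive result, Theorem \ref{main}. It says that (P) holds if the identity component $G^0$ is nilpotent, or if $G^0$ is solvable and the restricted nullcone of $\Lie G$ has dimension less than $p$. The component group is arbitrary. This theorem contains both cases of \cite[3.2]{So}, as well as Linckelmann's theorem for principal blocks. Together with Theorem \ref{counter}, it shows that when $G^0$ is solvable the optimal form of the hypothesis $\dim V_G\le1$ is $\dim V_G\le p-1$. We also show that the Frobenius kernels of the upper triangular group in $GL_n$ have (P) if and only if $n\le p$.

In Section 5 we prove (P) for all Frobenius kernels of a reductive group when $p$ exceeds the Coxeter number. We have not settled the case of smaller primes, nor whether solvability can be dropped from Theorem \ref{main} when $p$ is odd and $\dim V_G<p$.

\section{Notation and Recollections}

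Modules for finite group schemes are finite dimensional, and subgroups are closed subgroup schemes. We write $G_r$ for the $r$-th Frobenius kernel, and recall that $G=G^0\rtimes G(k)$. A superscript $\bullet$ on a cohomology ring means the even part if $p$ is odd, and the whole ring if $p=2$. By \cite{FS}, the algebra $\Ho^\bullet(G,k)$ is finitely generated and each $\Ho^*(G,M)$ is a finite module over it. In particular, $V_H\to V_G$ is finite for every subgroup $H$. If $\fg=\Lie G$, then $V_{G_1}$ is naturally homeomorphic to the restricted nullcone $\Np(\fg)=\{x\in\fg\mid x^{[p]}=0\}$ \cite{SFB}.

We use the following facts from \cite[Ch.~IV]{DG}. An infinitesimal group is linearly reductive if and only if it is diagonalizable, and if and only if it contains no copy of $\alpha_p$. The diagonalizable part of a commutative group is characteristic. A finite group scheme with a unipotent normal subgroup $U$ and diagonalizable quotient has the form $U\rtimes D$, and is then called trigonalizable. We also note that a linearly reductive group acting on an infinitesimal group acts trivially as soon as it acts trivially on the Lie algebra. To see this, pass to the associated graded of the coordinate ring.

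With the adjoint action on $B$, there is an algebra isomorphism $\HH^*(B)\cong\Ho^*(G,B)$ \cite[Appendix]{PW}. The action map $B\otimes M\to M$ turns a class $\zeta\in\HH^\bullet(B)$ into a class $\zeta_M\in\Ext^\bullet_G(M,M)$, and $\zeta_N\phi=\phi\,\zeta_M$ for all $\phi\in\Ext_G^*(M,N)$. Two further facts concern a $G$-algebra $A$.
\begin{enumerate}
\item[(N)] If $I$ is a nilpotent $G$-stable ideal of $A$, then $\Ho^*(G,A)\to\Ho^*(G,A/I)$ has nilpotent kernel. Indeed, the kernel is the image of $\Ho^*(G,I)$; compare the proof of \cite[2.5]{So}.
\item[(QV)] If $y:G\to\mathbb Z/p$ is surjective and $\zeta\in\Ho^*(G,A)$ restricts to zero on $\ker y$, then $\zeta^2$ is a multiple of the Bockstein $\beta(y)$. This is the lemma of Quillen and Venkov \cite{QV}. Its proof, by the Lyndon--Hochschild--Serre (LHS) spectral sequence, applies unchanged.
\end{enumerate}

A $p$-point of $G$ is a flat algebra map $\alpha:k[t]/(t^p)\to kG$ factoring through a unipotent abelian subgroup. By \cite{FP}, if $f\in\Ho^\bullet(G,k)$ is homogeneous of positive degree and not nilpotent, then $\alpha^*(f)\ne0$ for some $p$-point $\alpha$.

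From the block theory of finite groups we need three results (see \cite{L2}). Block idempotents are supported on $p$-regular elements (Osima). A group and a normal subgroup of $p$-power index have the same principal block idempotent. For a $p$-subgroup $E$, truncation to the centralizer of $E$ sends the principal block idempotent to that of the centralizer (Brauer's third main theorem).

\begin{lemma}\label{P}
The following are equivalent:
\begin{enumerate}
\item $G$ has \textup{(P)}.
\item The natural map $\pi:X_{B_0}\to V_G$ is bijective.
\item Every $\zeta\in\HH^\bullet(B_0)$ with $\zeta_k=0$ is nilpotent.
\end{enumerate}
If $N$ is a linearly reductive normal subgroup, then $G$ has \textup{(P)} if and only if $G/N$ does.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto\zeta_k$ defines a closed embedding $s:V_G\to X_{B_0}$ with $\pi s=\mathrm{id}$. Both (2) and (3) say that $s$ is onto, and they imply (1). As $\pi$ is finite, $s$ sends irreducible components to irreducible components. So if $s$ is not onto, then $X_{B_0}$ has more components than $V_G$, and (1) fails. Finally, (3) depends only on the augmented algebra $B_0$, which is the same for $G$ and $G/N$.
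\end{proof}

\section{The Variety $X_B$}

Let $A$ be any finite dimensional $k$-algebra, with radical $J$ and simple modules $S_1,\dots,S_m$. The central elements of $\bigoplus_{a,b}\Ext_A^*(S_a,S_b)$ of the degrees specified by $\bullet$ form the commutative ring
\[
Z^\bullet(A)=\Bigl\{(z_a)\in\prod_a\Ext_A^\bullet(S_a,S_a)\Bigm| z_b\phi=\phi z_a\text{ for all }\phi\in\Ext^*_A(S_a,S_b)\Bigr\}.
\]
There is a homomorphism $\varphi:\HH^\bullet(A)\to Z^\bullet(A)$ given by $\zeta\mapsto(\zeta_{S_a})$.

\begin{thm}\label{center}
Suppose that $J^\ell=0$. Then $(\ker\varphi)^\ell=0$, and $z^{p^{\ell-1}}$ lies in the image of $\varphi$ for every $z\in Z^\bullet(A)$. In particular, for every block $B$ of a finite group scheme, $X_B$ is homeomorphic to the maximal ideal spectrum of $Z^\bullet(B)$.
\end{thm}

\begin{proof}
We use Hochschild cohomology with coefficients in bimodules. We have $\HH^*(A,\Hom_k(S_a,S_b))=\Ext^*_A(S_a,S_b)$, and cup products correspond to Yoneda products. As $A/J=\prod\End_k(S_a)$, the map $\varphi$ is induced by $A\to A/J$. Its kernel therefore comes from $\HH^*(A,J)$, which gives the first assertion.

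For the second we may take $z$ homogeneous. We show by induction on $i$ that $z^{p^{i-1}}$ lifts to $\HH^\bullet(A,A/J^i)$, the case $i=1$ being trivial. Let $w$ be such a lift, and consider the connecting map
\[
\partial:\HH^*(A,A/J^i)\to\HH^{*+1}(A,J^i/J^{i+1}).
\]
It is a graded derivation, and $w$ acts on its target, on either side, through $z^{p^{i-1}}$. The $A/J$-bimodule $J^i/J^{i+1}$ is a direct sum of bimodules $\Hom_k(S_a,S_b)$. Since $z$ is central, the left and right actions of $w$ coincide. Hence $\partial(w^p)=p\,w^{p-1}\partial(w)=0$, and $w^p$ lifts to $\HH^\bullet(A,A/J^{i+1})$.
\end{proof}

\begin{remark}
The nilpotence of the kernel is known \cite{SS}, and taking $p$-th powers to kill differentials is a device of Quillen \cite{Q}. The image of $\varphi$ is the whole graded center for Koszul algebras \cite{BGSS}. In general it is the $A_\infty$-center of B.~Briggs and V.~G\'elinas \cite{BG}, who also treat $d$-Koszul algebras. Theorem \ref{center} shows that in characteristic $p$ the higher structure does not affect the spectrum. If $B_0$ is local, then $Z^\bullet(B_0)=\Ho^\bullet(G,k)$, which is the first case of \cite[3.2]{So}.
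\end{remark}

The description becomes explicit when $G=U\rtimes D$ is trigonalizable. The simple modules are then the characters $k_\lambda$ of $D$, and $\Ext_G^*(k_\lambda,k_{\lambda-\chi})$ is the weight space $\Ho^*(U,k)_\chi$. The characters in $B_0$ form the group $\Lambda$ generated by the weights of $\Ho^1(U,k)$, or equivalently by the weights of $kU$. For $v\in V_G$, let $\Lambda_v\subseteq\Lambda$ be the subgroup generated by those $\chi$ for which $v$ lies in the support of the $\Ho^\bullet(G,k)$-module $\Ho^*(U,k)_\chi$.

\begin{cor}\label{fibers}
If $G$ is trigonalizable, then $X_{B_0}$ is the union of the images of sections $s_\lambda$ of $\pi$, for $\lambda\in\Lambda$, and $s_\lambda(v)=s_\mu(v)$ if and only if $\lambda-\mu\in\Lambda_v$. Thus $G$ has \textup{(P)} if and only if $\Lambda_v=\Lambda$ for all $v$.
\end{cor}

\begin{proof}
The ring $Z^\bullet(B_0)$ consists of the families $(z_\lambda)_{\lambda\in\Lambda}$ in $\Ho^\bullet(G,k)$ such that $z_\lambda-z_{\lambda-\chi}$ annihilates $\Ho^*(U,k)_\chi$ for all $\lambda$ and $\chi$. The product $\prod_\Lambda\Ho^\bullet(G,k)$ is finite over this ring. So every point of $X_{B_0}$ is an evaluation $s_\lambda(v):z\mapsto z_\lambda(v)$, and this depends only on $v$ and $\lambda+\Lambda_v$.

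Conversely, choose $f$ with $f(v)\neq0$ which annihilates $\Ho^*(U,k)_\chi$ for all $\chi\notin\Lambda_v$. The family equal to $f$ on one coset of $\Lambda_v$ and to $0$ elsewhere is central, and it separates that coset from the others.
\end{proof}

\section{Principal Blocks with Extra Components}

For an $H$-module $W$, let $W_r$ denote the $r$-th Frobenius kernel of the vector group $W$. By \cite[I.4.27]{J}, the $GL(W)$-module $\Ho^*(W_r,k)$ is $\bigwedge^*(W^*)\otimes Y$ if $p$ is odd, and $S^*(W^*)\otimes Y$ if $p=2$. Here $Y$ is a Frobenius twist.

\begin{prop}\label{split}
Let $H$ be trigonalizable, with a central subgroup $T\cong\mu_p$ which acts on an $H$-module $W\ne0$ through a nontrivial character. Put $G=W_r\rtimes H$. If the image of $v\in V_G$ in $V_H$ lies outside the support variety $V_H(W)$, then every character in $\Lambda_v$ is trivial on $T$. Hence $G$ fails \textup{(P)} whenever $V_H(W)\ne V_H$.
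\end{prop}

\begin{proof}
Choose a homogeneous $f\in\Ho^\bullet(H,k)$ which annihilates $\Ext_H^*(W,W)$ and whose inflation does not vanish at $v$. Then $f$ annihilates $\Ho^*(H,W^*\otimes M)$ for every $M$. Let $\chi$ be nontrivial on $T$, and consider the spectral sequence
\[
E_2^{ij}=\Ho^i(H,\Ho^j(W_r,k)\otimes k_{-\chi})\Rightarrow\Ho^{i+j}(G,k_{-\chi}).
\]
Only the part of $\Ho^j(W_r,k)$ of $T$-weight $\chi|_T$ contributes. As $T$ acts trivially on $Y$, this part involves only the exterior or symmetric powers of $W^*$ whose degree $a$ is prime to $p$. Such a power is a direct summand of the tensor product of $W^*$ with the $(a-1)$-st power. Hence $f$ annihilates $E_2$.

Multiplication by $f$ therefore raises filtration by more than $\deg f$, so $f^{n+1}$ annihilates $\Ho^n(G,k_{-\chi})$. Thus $v$ is not in the support of $\Ho^*(G,k_{-\chi})$, which proves the first claim. The weights of $W$ lie in $\Lambda$ and are nontrivial on $T$, and $V_G\to V_H$ is onto. So the second claim follows from Corollary \ref{fibers}.
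\end{proof}

\begin{thm}\label{counter}
Let $G$ be the solvable group of height one whose Lie algebra has basis $h,x,w_1,\dots,w_p$, with
\[
[h,w_i]=w_i,\qquad[x,w_i]=w_{i+1}\quad(w_{p+1}=0),\qquad h^{[p]}=h,
\]
all other brackets and $p$-th powers of basis vectors being zero. Then $V_G$ has two irreducible components, both of dimension $p$, while $X_{B_0}$ has $p+1$. In particular, $G$ fails \textup{(P)}.
\end{thm}

\begin{proof}
We have $G=W_1\rtimes H$, where $H=\alpha_p\times\mu_p$ and $W=\langle w_1,\dots,w_p\rangle$ is a projective $H$-module. Here $\Lambda\cong\mathbb Z/p$. For $w\in W$, Jacobson's formula gives $(bx+w)^{[p]}=b^{p-1}(\operatorname{ad}x)^{p-1}w$. Hence
\[
\Np(\fg)=W\cup\langle x,w_2,\dots,w_p\rangle.
\]
If $v\notin W$, then $\Lambda_v=0$ by Proposition \ref{split}.

The functional $w_1^*$ defines a class in $\Ho^1(W_1\rtimes\alpha_p,k)$ of nonzero weight, whose restriction to $W_1$ is nonzero. Since $\Ho^*(W_1,k)$ is free over its polynomial part, the annihilator of this class vanishes on $W$. So $\Lambda_v=\Lambda$ for $v\in W$. By Corollary \ref{fibers}, $X_{B_0}$ consists of $p$ copies of $V_G$, which coincide over $W$ and are disjoint elsewhere.
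\end{proof}

The failure is not confined to solvable groups, or to reducible $V_G$.

\begin{ex}
Let $p\ge5$, and let $H=(SL_2)_1$, with simple modules $L(0),\dots,L(p-1)$. Put $W=L(p-2)$ and $G=W_1\rtimes H$. Then $\Np(\fg)=W\times\Np(\mathfrak{sl}_2)$ is irreducible. We claim that $G$ fails (P).

The principal block of $H$ has simple modules $k$ and $W$. The module $W$ is self-dual, and $W\otimes W$ is the sum of $k$ and a projective module. As an $H$-module, $\Ho^j(W_1,k)$ is a sum of modules $\bigwedge^cW$ with $c<p$, and these are summands of $W^{\otimes c}$. Suppose that exactly one of $a,b$ lies in $\{0,p-2\}$. Then the LHS spectral sequence for $\Ext_G^*(L(a),L(b))$ has $E_2^{ij}=0$ for $i>0$. So a non-nilpotent $f\in\Ho^2(H,k)$ annihilates this Ext group.

It follows that the family which is $0$ on $k$ and $W$, and is given by $f$ on the other simple modules, is central. It is not nilpotent on $L(2)$, whose dimension is prime to $p$. Finally, $\Ext^1_G(W,L(2))\cong\Hom_H(W\otimes W,L(2))\ne0$, so $L(2)$ lies in the principal block of $G$. Theorem \ref{center} and Lemma \ref{P} now give the claim.
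\end{ex}

\section{Groups with Solvable Identity Component}

Throughout this section $\Gamma=G(k)$. The proof of the main theorem rests on three lemmas. The first is structural, and combines analogues of Lie's theorem and of P.~Hall's regularity criterion for $p$-groups.

\begin{lemma}\label{structure}
Suppose that $G^0$ is nilpotent, or that $G^0$ is solvable and $\dim\Np(\fg)<p$. Suppose also that $G^0$ has no nontrivial diagonalizable normal subgroup. Then $G^0=U\rtimes D$, where $U$ is unipotent and normal in $G$, and $D$ is diagonalizable. Writing $\fu=\Lie U$ and $X$ for the character group of $G^0/U\cong D$, we have:
\begin{enumerate}
\item[(a)] The weights of $\fu$ generate $X$.
\item[(b)] The $p$-elements of $\Gamma$ act trivially on $X$.
\item[(c)] $\dim\fu/\fu^T<p$ for every subgroup $T\cong\mu_p$ of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the largest unipotent normal subgroup of $G^0$. It is stable under $\Gamma$. Let $N\supseteq U$ be the kernel of the action of $G^0$ on the sum of the composition factors of $\fu$. We claim that $N=U$. If not, the last nontrivial term of the derived series of $N/U$ is commutative, is normal in $G^0/U$, and is not unipotent. Its diagonalizable part has preimage $U\rtimes T$ with $T\ne1$, and this preimage is normal in $G^0$. Now $T$ acts trivially on $\fu$, and hence on $U$. So $T$ is the diagonalizable part of the center of $U\times T$, and is normal in $G^0$. This contradiction proves the claim.

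If $G^0$ is nilpotent, a central series shows that all composition factors of $\fg$ are trivial. Then $G^0=N=U$, and we are done. So assume that $\dim\Np(\fg)<p$.

Let $\fu^{[p]}$ be the span of all $p$-th powers in $\fu$. The zero fiber of the morphism $[p]:\fu\to\fu^{[p]}$ has dimension less than $p$, so $\dim\fu/\fu^{[p]}<p$. We show that the $p$-th term of the lower central series $\fu=\fu^1\supseteq\fu^2\supseteq\cdots$ is zero. We may assume that $\fu$ is not abelian. Put $I_n=\fu^n+\fu^{[p]}$. Then $\dim I_1/I_2\ge2$, since otherwise the local algebra $kU_1$ would have one generator. As $\dim I_1/I_p\le p-1$, we have $I_n=I_{n+1}$ for some $n\le p-1$. Using $[\fu,\fu^{[p]}]\subseteq\fu^{p+1}$, we obtain
\[
\fu^{n+1}\subseteq\fu^{n+2}+\fu^{p+1}=\fu^{n+2}.
\]
Thus $\fu^{n+1}=0$, and so $\fu^p=0$.

By Jacobson's formula, the $p$-map is now a $G$-module homomorphism $\fu^{(1)}\to\fu$, where $\fu^{(1)}$ is the Frobenius twist. The images of its iterates filter $\fu$ by quotients of Frobenius twists of $\fu/\fu^{[p]}$. In particular, every composition factor $S$ of the $G^0$-module $\fu$ has dimension $d<p$.

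We show that $d=1$. The character group of $G^0$ is a $p$-group, so after twisting $S$ by a character we may assume that $\det S$ is trivial. If the image of $G^0$ in $GL(S)$ is nontrivial, it has a commutative normal subgroup $A\ne1$. The idempotents of $kA$ are fixed by the connected group $G^0$, so all composition factors of $S|_A$ equal one character $\lambda$. Then $d\lambda=0$, so $\lambda=0$. The submodule $S^A$ is therefore nonzero and equals $S$, a contradiction. Hence $d=1$.

Since $N=U$, the group $G^0/U$ is diagonalizable and (a) holds. In fact $X$ is generated by the weights of $\fu/\fu^{[p]}$. There are fewer than $p$ of these and $\Gamma$ permutes them, which gives (b). Finally, $T$ acts trivially on $\fu^{(1)}$, and hence on $\fu^{[p]}$, which gives (c).
\end{proof}

The next lemma plays the part of Thompson's $A\times B$ lemma.

\begin{lemma}\label{coprime}
Let $L$ be unipotent, and let $\tau$ be an automorphism of $L$ of order prime to $p$ which acts nontrivially on $\Lie L$. Let $L^\tau$ be its fixed subgroup. Then the image of $V_{L^\tau}$ contains no irreducible component of $V_L$.
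\end{lemma}

\begin{proof}
The unipotent group $L^\tau$ preserves each eigenspace of $\tau$ in $\Lie L$. So it fixes an eigenvector $x$ with eigenvalue $\omega\ne1$. Then $x^{[p]}$ is also fixed, and lies in the eigenspace for $\omega^p\ne1$. We may therefore assume that $x^{[p]}=0$. Now $x$ defines a copy of $\alpha_p$ which commutes with $L^\tau$ and meets it trivially. Hence $V_{L^\tau}\to V_L$ extends to a finite map $V_{L^\tau}\times\mathbb A^1\to V_L$. The image of each component of $V_{L^\tau}$ thus lies in an irreducible subvariety of larger dimension.
\end{proof}

Theorem \ref{counter} shows that $\mu_p$ behaves differently from a group of order prime to $p$. The third lemma shows that this difference can only arise from a Jordan block of size $p$.

\begin{lemma}\label{mup}
Let $T\cong\mu_p$ act on a unipotent group $L$, nontrivially on $\fl=\Lie L$. Suppose that a non-nilpotent homogeneous $f\in\Ho^\bullet(L,k)$ annihilates $\Ho^*(L,k)_\chi$ for every nontrivial character $\chi$ of $T$. Then:
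\begin{enumerate}
\item $\alpha^*(\fl)$ has a nonzero free summand for some $p$-point $\alpha$ of $L$.
\item $\dim\fl_\chi\ge p$ for some $\chi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=L\rtimes T$. Replacing $f$ by $f^p$, we may assume that $f\in\Ho^\bullet(H,k)$. Since $T$ acts nontrivially on $kL$, it acts nontrivially on $J(kL)/J(kL)^2$. So there is a nonzero $y\in\Ho^1(L,k)=\Hom(L,\mathbb G_a)$ of weight $-\chi\ne0$. We have $fy=0$, and in particular $\deg f>0$. Because $T$ lies in the normal subgroup $H_1$, it acts trivially on $L/L_1$. Thus $y$ is nonzero on $L_1$, and its differential is a surjective $H$-module map $dy:\fl\to k_\chi$.

We claim that $f^2\cdot dy=0$ in $\Ext^*_L(\fl,k)$. Let $L'=\fl_a\rtimes L$ be the tangent group, so that $L'(S)=L(S[\varepsilon])$ with $\varepsilon^2=0$, and $\fl_a$ is the vector group $\fl$. Evaluating a cochain $c$ of $L$ on points of $L'$ gives $c+\varepsilon\,\partial c$, where $c$ also denotes its inflation. This defines a cochain map $\partial$ from $L$ to $L'$ which is a derivation for the cup product. From $fy=0$ we get $(\partial f)y+f\,\partial y=0$, and multiplying by $f$ gives $f^2\partial y=0$ in $\Ho^*(L',k)$.

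Now $\mathbb G_m$ acts on $L'$ by scaling $\fl_a$, and $\partial y$ is homogeneous of degree one for this action. The part of $\Ho^*(\fl_a,k)$ of that degree is $\fl^*\subseteq\Ho^1(\fl_a,k)$, by \cite[I.4.27]{J}. The LHS spectral sequence therefore identifies the corresponding part of $\Ho^*(L',k)$ with $\Ho^{*-1}(L,\fl^*)$, as a module over $\Ho^*(L,k)$. Under this identification $\partial y$ corresponds to $dy$, and the claim follows.

Let $\mathcal T$ be the quotient of $D^b(kH\text{-mod})$ by the thick tensor ideal generated by the cone of $f$. Its graded morphism spaces are $\Ext_H^*(M,N)[f^{-1}]$ \cite[3.6]{Ba}. Thus $dy=0$ in $\mathcal T$. Moreover, by hypothesis, there are no nonzero morphisms of any degree in $\mathcal T$ between distinct characters of $T$. Choose a $p$-point $\alpha$ of $L$ with $\alpha^*(f)\ne0$. Then $\alpha^*$ sends the cone of $f$ to zero in the stable category of $k[t]/(t^p)$. The same holds for the tensor product of this cone with any module, by induction on length. So $\alpha^*$ induces an exact functor from $\mathcal T$ to that stable category. In particular, the surjection $\alpha^*(dy)$ factors through the projective cover of $k$, which proves (1).

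For (2), induction on length shows that each $H$-module $M$ is isomorphic in $\mathcal T$ to a sum $\bigoplus_\psi M(\psi)$, where $M(\psi)$ is an iterated extension of $\dim M_\psi$ copies of $k_\psi$. Indeed, in an extension of $k_\psi$ by $M'$, the connecting morphism has zero component in $M'(\psi')[1]$ for $\psi'\ne\psi$.

Apply this to $M=\ker dy$. As $dy=0$ in $\mathcal T$, the object $k_\chi[-1]$ is a summand of $M$, and hence of $M(\chi)$. Now $\alpha^*M(\chi)$ is stably isomorphic to a module of dimension $\dim\fl_\chi-1$. It has the indecomposable module $\Omega k$, of dimension $p-1$, as a summand. Hence $\dim\fl_\chi\ge p$.
\end{proof}

\begin{thm}\label{main}
A finite group scheme $G$ has \textup{(P)} in each of the following cases:
\begin{enumerate}
\item $G^0$ is nilpotent.
\item $G^0$ is solvable and $\dim\Np(\fg)<p$. The inequality holds, in particular, if $\dim V_G<p$.
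\end{enumerate}
\end{thm}

\begin{proof}
The largest linearly reductive normal subgroup $M$ of $G^0$ is normal in $G$. The preimage of a copy of $\alpha_p$ in $G/M$ is not diagonalizable, so it contains a copy of $\alpha_p$, which maps isomorphically to the given one. Thus $\Np(\fg)\to\Np(\Lie(G/M))$ is onto, and both hypotheses pass to $G/M$. By Lemma \ref{P} we may assume that $M=1$, so that Lemma \ref{structure} applies. We keep its notation, and put $K=C_\Gamma(G^0)$.

Suppose that $\zeta\in\Ho^\bullet(G,B_0)$ is homogeneous and not nilpotent, and that $\zeta_k=0$. We derive a contradiction in four steps.

\smallskip
\noindent\emph{Step 1: a Brauer homomorphism.}
Let $A=k(G/U)$. It has basis $e_\lambda\gamma$, where $\gamma\in\Gamma$ and the $e_\lambda$, for $\lambda\in X$, are the primitive idempotents of $kD$. By (N), the image $\bar\zeta\in\Ho^\bullet(G,A)$ of $\zeta$ is not nilpotent. For a $p$-subgroup $E$ of $\Gamma$, put
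\[
L=U\rtimes E,\qquad H=G^0\rtimes E.
\]
By (b), $L$ is normal in $H$ and $H=L\rtimes D$. If $E$ is a Sylow subgroup, restriction from $G$ to $H$ is injective in cohomology, and so is restriction from $H$ to $L$. We may therefore fix $E$ minimal such that $\bar\zeta|_L$ is not nilpotent.

Let $R=\Ho^\bullet(L,k)$. Let $\sigma\in R$ be the product of the Bocksteins of the nonzero homomorphisms $E\to\mathbb Z/p$, with $\sigma=1$ if $E=1$. By minimality and (QV), a power of $\bar\zeta|_L$ is a multiple of $\sigma$. So $\bar\zeta|_L$ remains non-nilpotent when $\sigma$ is inverted.

Put $C=C_\Gamma(E)$. The group $U$ acts trivially on $A$, and $E$ permutes the given basis. The fixed basis vectors span the subalgebra $k(D\rtimes C)$. The other orbits span modules induced from subgroups $U\rtimes E'$ with $E'$ proper in $E$, and $\sigma$ annihilates the cohomology of these. Hence $\Ho^\bullet(L,A)[\sigma^{-1}]\cong R[\sigma^{-1}]\otimes k(D\rtimes C)$ as algebras. We obtain an algebra homomorphism
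\[
\Br:\Ho^\bullet(G,kG)\to R[\sigma^{-1}]\otimes k(D\rtimes C),\qquad
\Br(\zeta)=\sum_{\lambda\in X,\ \gamma\in C}z_{\lambda,\gamma}\otimes e_\lambda\gamma.
\]
Here $z_{\lambda,\gamma}\in R$ is the image of $\zeta|_L$ under the $L$-map $kG\to k$ which reads off the coefficient of $e_\lambda\gamma$.

As $\Br(\zeta)$ is not nilpotent, there is a minimal prime $\fq$ of $R$, not containing $\sigma$, such that the image $z$ of $\Br(\zeta)$ in $F\otimes k(D\rtimes C)$ is not nilpotent. Here $F$ is the fraction field of $R/\fq$. The augmentation of $z$ is zero, because $\zeta_k=0$.

The coefficients satisfy a naturality relation. For $\gamma\in C$, let $\zeta_\gamma\in\Ho^\bullet(H,kG^0\gamma)$ be the component of $\zeta|_H$ in the summand $kG^0\gamma$ of $kG$. For an $H$-module $N$, let ${}^\gamma N=\gamma\otimes N\subseteq kG\otimes_{kH}N$ be its twist. The natural $H$-map $kG^0\gamma\otimes N\to{}^\gamma N$ turns $\zeta_\gamma$ into a class in $\Ext_H^\bullet(N,{}^\gamma N)$. This class is natural with respect to all Ext classes between $H$-modules. If ${}^\gamma N=k_\lambda$, it restricts on $L$ to $z_{\lambda,\gamma}$. Naturality with respect to Ext classes between characters thus reads
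\begin{equation}\label{nat}
z_{\lambda-\gamma\chi,\gamma}\cdot\phi={}^\gamma\phi\cdot z_{\lambda,\gamma}
\qquad\text{for all }\phi\in\Ho^*(L,k)_\chi.
\end{equation}

\smallskip
\noindent\emph{Step 2: the support of $z$.}
Let $C_1$ be the subgroup of those elements of $C$ which act trivially on $X$ and satisfy ${}^\gamma r-r\in\fq$ for all $r\in R$. It contains $C_K(E)$. Suppose that $z_{\lambda,\gamma}\notin\fq$, and let $\tau$ be the $p'$-part of $\gamma$. We claim that $\tau\in K$ and $\gamma\in C_1$.

The $L$-orbit of $\gamma$ under conjugation is a closed subscheme $L/L^\gamma$ of the one-point scheme $G^0\gamma$. So the surjection of $L$-algebras $k[G^0\gamma]\to k[L/L^\gamma]$ has nilpotent kernel. If $r\in R$ restricts to zero on $L^\gamma$, then (N) and Shapiro's lemma show that a power of $r$ vanishes in $\Ho^*(L,k[G^0\gamma])$. The dual $kG^0\gamma$ of $k[G^0\gamma]$ is an equivariant module over this algebra. Hence the same power of $r$ annihilates $\zeta_\gamma|_L$, and so annihilates $z_{\lambda,\gamma}$. Thus $r\in\fq$.

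It follows that the component of $V_L$ defined by $\fq$ lies in the image of $V_{L^\gamma}$, and therefore in the image of $V_{L^\tau}$. By Lemma \ref{coprime}, $\tau$ acts trivially on $\fu$. By (a) it then acts trivially on $X$, and so on $G^0/U$. Having order prime to $p$, it acts trivially on $\fg$, and therefore on $G^0$. This proves that $\tau\in K$.

By (b), $\gamma$ now acts trivially on $X$. Let $q=|X|$, a power of $p$. For $r\in R$ the element $r^q$ has weight zero, so \eqref{nat} gives $({}^\gamma r-r)^qz_{\lambda,\gamma}=0$. Thus $\gamma\in C_1$.

\smallskip
\noindent\emph{Step 3: independence of $\lambda$.}
Call $\chi\in X$ \emph{visible} if the annihilator of $\Ho^*(L,k)_\chi$ in $R$ is contained in $\fq$. The visible characters generate $X$. Otherwise they are all trivial on some subgroup $T\cong\mu_p$ of $D$. Multiplying homogeneous annihilating elements, we then find $f\notin\fq$ which annihilates every nontrivial $T$-weight space of $\Ho^*(L,k)$. By (a), $T$ acts nontrivially on $\fu=\Lie L$, and Lemma \ref{mup}(2) contradicts (c).

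Let $\gamma$ be as in Step 2. Its $p'$-part centralizes $L$, so $\gamma^m$ centralizes $L$ for some power $m$ of $p$. Applying \eqref{nat} $m$ times gives
\[
(z_{\mu-\chi,\gamma}-z_{\mu,\gamma})^m\,\phi=0
\qquad\text{for all }\mu\in X\text{ and }\phi\in\Ho^*(L,k)_\chi.
\]
For visible $\chi$ this yields $z_{\mu-\chi,\gamma}\equiv z_{\mu,\gamma}\pmod\fq$. So $z_{\mu,\gamma}$ is independent of $\mu$ modulo $\fq$, and $z$ lies in the group algebra $FC_1$. Since $\zeta|_L$ is restricted from $G$, we have ${}^cz_{\mu,\gamma}=z_{\mu,c\gamma c^{-1}}$ for $c\in C_1$. By the definition of $C_1$, this shows that $z$ is central in $FC_1$.

\smallskip
\noindent\emph{Step 4: conclusion.}
For large $j$, the element $z^{p^j}$ is an $F$-linear combination of block idempotents of $C_1$. It is therefore supported on $p$-regular elements. Applying Step 2 to $\zeta^{p^j}$, with the same $E$ and $\fq$, we see that $z^{p^j}$ lies in $FC_K(E)$. It is central there.

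Let $b$ be the principal block idempotent of $K$. It is central in $kG$ and acts as $1$ on $k$, so $b\zeta=\zeta$. It is also the principal block idempotent of $KE$. By Brauer's third main theorem, $\Br(b)$ is the principal block idempotent of $C_{KE}(E)$, and hence of its normal subgroup $C_K(E)$, which has $p$-power index. So $z^{p^j}$ lies in the center of the principal block of $FC_K(E)$. That center is a local algebra, and $z^{p^j}$ has augmentation zero. Therefore $z$ is nilpotent, which is the required contradiction.
\end{proof}

\begin{remark}
Taking $G^0=1$ recovers the principal block case of \cite{L1}. If $B_0$ is local, then $G^0$ is nilpotent by \cite[3.4]{So}. If $\dim V_G\le1$, then $G^0$ is solvable by \cite{FV}. So both cases of \cite[3.2]{So} are included. By Theorem \ref{counter}, neither inequality in (2) can be weakened, for any $p$.
\end{remark}

\begin{cor}
Let $\mathbf B$ be the group of upper triangular matrices in $GL_n$, and let $r\ge1$. Then $\mathbf B_r$ has \textup{(P)} if and only if $n\le p$.
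\end{cor}

\begin{proof}
Suppose that $n>p$. Write $\mathbf B_r=W_r\rtimes H$, where $W$ is the upper right $p\times(n-p)$ block and $H$ is block diagonal. Let $T\cong\mu_p$ consist of scalars in the $GL_p$ block. A regular nilpotent element $x$ of that block has $x^{[p]}=0$, and $W$ is free over $k[x]/(x^p)$. Hence $V_H(W)\ne V_H$, and Proposition \ref{split} applies.

Suppose that $n\le p$. Factor out the scalars to obtain $U\rtimes D$, where $\Lambda$ is the whole character group of $D$, and $D$ acts faithfully on $\fu$. If $\Lambda_v\ne\Lambda$, then $\Lambda_v$ is trivial on some $T\cong\mu_p$ in $D$, and the hypothesis of Lemma \ref{mup} holds for $L=U$. But $\fu$ has Loewy length at most $n-1<p$ as a $U$-module, which contradicts part (1) of that lemma. Now apply Corollary \ref{fibers}.
\end{proof}

\section{Frobenius Kernels of Reductive Groups}

For reductive groups we use translation functors to pass from the trivial module to the rest of the principal block. Our notation for weights and alcoves follows \cite{J}.

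\begin{thm}\label{reductive}
Let $\bG$ be a connected reductive group with Coxeter number $h<p$. Then $\bG_r$ has \textup{(P)} for every $r\ge1$.
\end{thm}

\begin{proof}
Since $p>h$, the group $\bG$ is the image of the product of a torus and a simply connected semisimple group under an isogeny of degree prime to $p$. By Lemma \ref{P} we may assume that $\bG$ is itself semisimple and simply connected. Let $X$ be its weight lattice, $\Phi$ its root system, and $W_p=W\ltimes p\mathbb Z\Phi$ its affine Weyl group. As $p$ does not divide $|X/\mathbb Z\Phi|$, we have
\begin{equation}\label{link}
(W\cdot\mu+pX)\cap(\mu+\mathbb Z\Phi)=W_p\cdot\mu\qquad\text{for all }\mu\in X.
\end{equation}

Put $G=\bG_r$. The simple $\bG_1$-modules with highest weights in $W\cdot\mu+pX$ form a union of blocks \cite[II.9.22]{J}. The corresponding central idempotent of $k\bG_1$ is fixed by the connected group $\bG$. It therefore defines a projection functor $\mathrm{pr}_\mu$ on $G$-modules and on $\bG$-modules.

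For $\mu$ in the closure of the bottom alcove, let $E$ be the simple $\bG$-module with extremal weight $\mu$. The functors
\[
\mathcal F=\mathrm{pr}_\mu(E\otimes-),\qquad\mathcal F'=\mathrm{pr}_0(E^*\otimes-)
\]
go between the $G$-modules in the images of $\mathrm{pr}_0$ and $\mathrm{pr}_\mu$. They are exact and adjoint to each other on both sides. On $\bG$-modules the adjunction maps are $\bG$-linear. By \eqref{link}, on the linkage classes of $0$ and $\mu$ these functors are the translation functors $T_0^\mu$ and $T_\mu^0$.

Let $\zeta\in\HH^\bullet(B_0)$ be homogeneous with $\zeta_k=0$. Let $\mathcal C$ be the class of $G$-modules $M$ for which $\zeta_M$ is nilpotent. If two terms of a short exact sequence lie in $\mathcal C$, then so does the third. We show by induction that the induced module $H^0(\lambda)$ lies in $\mathcal C$ for every dominant $\lambda\in W_p\cdot0$. This is clear for $\lambda=0$.

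If $\lambda\ne0$, write $\lambda=ws\cdot0$, where $s$ is the reflection in a wall of the bottom alcove and $w\cdot0<\lambda$ is dominant. Choose $\mu$ on that wall and on no other \cite[II.6.3]{J}. Put $M=H^0(w\cdot0)$ and $N=H^0(\lambda)$. By \cite[II.7.11, II.7.19]{J}, there is a non-split exact sequence of $\bG$-modules
\[
0\to M\to\mathcal F'\mathcal FN\xrightarrow{\ \rho\ }N\to0.
\]
Let $\eta:N\to\mathcal F'\mathcal FN$ be the unit of adjunction. Since $\End_{\bG}(N)=k$ and the sequence does not split, $\rho\eta=0$. So $\eta$ factors through $M$.

By induction, after replacing $\zeta$ by a power we have $\zeta_M=0$. Then $\eta\,\zeta_N=0$ by naturality. One adjunction turns this into $\mathcal F(\zeta_N)=0$, and the other then gives $\zeta_N\,\rho=0$. Hence $\zeta_N=\theta\delta$ for some $\theta\in\Ext_G^*(M,N)$, where $\delta\in\Ext^1_G(N,M)$ is the class of the sequence. It follows that
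\[
\zeta_N^2=\theta\,\delta\,\zeta_N=\theta\,\zeta_M\,\delta=0,
\]
which completes the induction.

By the linkage principle and a second induction, $L(\lambda)\in\mathcal C$ for all dominant $\lambda\in W_p\cdot0$. Now let $L(\lambda)$ be a simple $B_0$-module, with $\lambda$ a $p^r$-restricted weight. Then $\lambda\in W\cdot0+pX$. Choose a dominant $\nu$ with $\lambda+p^r\nu\in\mathbb Z\Phi$. By \eqref{link}, this weight lies in $W_p\cdot0$. By Steinberg's tensor product theorem, $L(\lambda+p^r\nu)$ restricts to $G$ as a sum of copies of $L(\lambda)$. Thus every simple $B_0$-module lies in $\mathcal C$, and $\zeta$ is nilpotent by Theorem \ref{center}.
\end{proof}

\end{document}
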